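\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{A short elementary proof of the correlation distribution\\
for the ternary Niho decimation $3^{m+1}-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xia, Li, Zeng and Helleseth determined the cross-correlation distribution of a ternary $m$-sequence of period $3^{2m}-1$ and its decimation by $3^{m+1}-2$. Their proof rests on weight formulas for Melas codes, which come from traces of Hecke operators. We give a short proof that uses only the basic properties of finite fields. The essential count becomes a single quadratic character sum. One substitution evaluates this sum, because $t\mapsto t^3-ct$ is an additive permutation of $\F_{3^m}$ when $c$ is zero or a nonsquare.
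\end{abstract}

\section{Introduction}

Throughout, $m\ge1$ and
\[
q=3^m,\qquad d=3q-2,\qquad \eps=(-1)^m,\qquad F=\F_{q^2}.
\]
Let $\omega=e^{2\pi i/3}$, let $\Tr\colon F\to\F_3$ be the trace, and put
\[
S(a,b)=\sum_{x\in F^*}\omega^{\Tr(ax+bx^d)}\qquad(a,b\in F).
\]
Define the rational numbers
\begin{equation}\label{eq:n}
\begin{gathered}
n_0=\frac{11q^2-(16+\eps)q+6}{30},\qquad
n_1=\frac{3q^2+(2+\eps)q+2}{8},\qquad
n_2=\frac{q^2-\eps q+6}{6},\\
n_3=\frac{q^2+(4+\eps)q-6}{12},\qquad
n_5=\frac{q^2-(6+\eps)q+6}{120}.
\end{gathered}
\end{equation}
The following is the main result of \cite{XLZH} (Theorems 1 and 2 there, stated for $m\ge2$).

\begin{theorem}[Xia, Li, Zeng, Helleseth]\label{thm:main}\leavevmode
\begin{enumerate}
\item[\rm(a)] We have $S(0,0)=q^2-1$. On $F^2\setminus\{(0,0)\}$, the sum $S(a,b)$ takes the value $(j-1)q-1$ exactly $(q^2-1)n_j$ times for $j=0,1,2,3,5$, and takes no other value.
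\item[\rm(b)] Let $m\not\equiv2\pmod4$, and let $\sigma$ be a ternary $m$-sequence of period $q^2-1$. The cross-correlation
\[
C_d(\tau)=\sum_{t=0}^{q^2-2}\omega^{\sigma(t+\tau)-\sigma(dt)}\qquad(0\le\tau\le q^2-2)
\]
takes the values $-q-1$, $-1$, $q-1$, $2q-1$, $4q-1$ exactly $n_0$, $n_1-2$, $n_2$, $n_3$, $n_5$ times, respectively.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
Niho's method \cite{Niho}, extended to odd characteristic by Rosendahl \cite{Ros}, expresses $S(a,b)$ through the number of roots of a quintic on the unit circle $U=\{z\in F:z^{q+1}=1\}$. Dobbertin, Helleseth and Martinsen showed that the correlation is five-valued (in a 1999 manuscript, as reported in \cite{XLZH}; see also \cite[Theorem 3.7]{Ros}).

The hard part of finding the frequencies is to count the five-element subsets of $U$ with sum zero. The proof in \cite{XLZH} adapts the binary argument of \cite{XLZH2} and has four stages.
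\begin{enumerate}
\item It quotes the numbers of words of weight at most five in the ternary Melas code from van der Geer, Schoof and van der Vlugt \cite{GSV}. These come from a formula involving traces of Hecke operators on spaces of cusp forms.
\item It passes to the Zetterberg code by an identity of weight enumerators \cite{GV}.
\item It relates Zetterberg words of weight five to zero-sum subsets by a case analysis.
\item It computes the third and fourth moments of $S$ by solving systems of equations, with further case analyses according to their determinants.
\end{enumerate}
Xiong and Yan \cite{XY} later treated $d=3p^m-2$ for primes $p\ge5$. They use the MacWilliams identity for complete weight enumerators and the zeta function of a K3 surface \cite{PTV}. For $p=3$ they refer to \cite{XLZH}, as do the recent papers \cite{CLXZ,XY2}. I know of no other proof of Theorem~\ref{thm:main}.

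\paragraph{What is new.}
The contribution is a self-contained proof of the whole theorem that needs none of the four stages. The main new step is Lemma~\ref{lem:key}. It gives the number of zero-sum subsets directly, so no codes, modular forms or point counts on curves or surfaces are needed. Stage 4 is replaced by a dimension count, for which the polynomials $(X-u)^3(X^2-v^2)$ supply the required linear independence.

The other ingredients are known, and are proved here as well. They are Niho's reduction, the count of sums of two elements of $U$ (cf.\ \cite[Section IV]{XY}), the link between split quintics and zero-sum subsets (cf.\ \cite[Section III]{XY}), and the usual double count of binomial moments.

\paragraph{Notation.}
Write $\bar x=x^q$ and $N(x)=x\bar x$, so that $U=\{z:N(z)=1\}$ and $|U|=q+1$. The homomorphism $x\mapsto x^{q-1}$ maps $F^*$ onto $U$ with kernel $\F_q^*$. Let $\eta$ be the quadratic character of $\F_q$, with $\eta(0)=0$; then $\eta(-1)=\eps$. Fix a nonsquare $\nu\in\F_q$ and $\theta\in F$ with $\theta^2=\nu$. Every element of $F$ is uniquely $x+y\theta$ with $x,y\in\F_q$, and $N(x+y\theta)=x^2-\nu y^2$. We use $2=-1$ and $4=1$ in $F$ freely.

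\section{Zero sums on the unit circle}

For $s\in F$, put
\[
r(s)=\#\{(u,v)\in U^2:u+v=s\},\qquad
\chi(s)=\eta\bigl(N(s)(N(s)-1)\bigr).
\]

\begin{lemma}\label{lem:two}
If $s\ne0$, then $r(s)=1-\chi(s)$, and $s$ has at most one representation $u+v$ with $u,v\in U$, up to order.
\end{lemma}

\begin{proof}
Write $u=s(1+t)/2$ and $v=s(1-t)/2$ with $t\in F$. Then $N(u)=N(v)$ if and only if $t+\bar t=0$, that is, $t=y\theta$ with $y\in\F_q$. The common norm is then $N(s)(1-\nu y^2)$. It equals $1$ exactly when $\nu y^2=1-1/N(s)$. This equation has $1-\chi(s)$ solutions $y$, and replacing $y$ by $-y$ swaps $u$ and $v$.
\end{proof}

\begin{lemma}\label{lem:key}
$\displaystyle\sum_{s\in F}\chi(1+s)\chi(1-s)=-\eps q-1$.
\end{lemma}

\begin{proof}
The term $s=0$ vanishes. For $s\ne0$, write $1/s=w=x+y\theta$ with $x,y\in\F_q$. We have $N(1\pm s)=N(w\pm1)/N(w)$ and $N(w\pm1)-N(w)=1\pm2x=1\mp x$. Hence
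\[
\chi(1\pm s)=\eta\Bigl(\bigl((1\pm x)^2-\nu y^2\bigr)(1\mp x)\Bigr).
\]
Put $L_y(t)=t(t^2-\nu y^2)=t^3-\nu y^2t$. This map is additive on $\F_q$. Its kernel is trivial because $\nu$ is a nonsquare, so it permutes $\F_q$. Multiplying the two formulas above and regrouping the four factors gives
\begin{equation}\label{eq:key}
\chi(1+s)\chi(1-s)=\eta\bigl(L_y(1+x)\,L_y(1-x)\bigr)
=\eta\bigl(L_y(1)^2-L_y(x)^2\bigr).
\end{equation}
Fix $y$ and put $c=L_y(1)\ne0$. The sum of the right side over all $x\in\F_q$ is
\[
\sum_{t\in\F_q}\eta(c^2-t^2)=\sum_{t\ne-c}\eta\Bigl(\frac{c-t}{c+t}\Bigr)
=\sum_{k\in\F_q\setminus\{-1\}}\eta(k)=-\eps .
\]
Summing over $y$ gives $-\eps q$. Finally we subtract the term $(x,y)=(0,0)$, which corresponds to no $s$ and equals $1$.
\end{proof}

\begin{proposition}\label{prop:five}
Exactly $(q+1)n_5$ five-element subsets of $U$ have sum zero.
\end{proposition}

\begin{proof}
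Dividing by $u_5$ shows that $u_1+\dots+u_5=0$ has $(q+1)R$ solutions in $U^5$, where $R$ is the number of solutions of $u_1+u_2+u_3+u_4=2$ in $U^4$. Writing $u_1+u_2=1+s$ and $u_3+u_4=1-s$, we get $R=\sum_{s\in F}r(1+s)r(1-s)$. Lemma~\ref{lem:two} gives
\[
\bigl(r(1+s)-1\bigr)\bigl(r(1-s)-1\bigr)=\chi(1+s)\chi(1-s).
\]
This also holds for $s=\pm1$, since $r(2)-1=-\chi(2)=0$. Sum over $s$, using $\sum_s r(s)=(q+1)^2$ and Lemma~\ref{lem:key}, to obtain
\[
R=2(q+1)^2-q^2-\eps q-1=q^2+(4-\eps)q+1 .
\]

It remains to discard the solutions with a repeated entry. If $u+u+v_1+v_2+v_3=0$, then $v_1+v_2=u+(-v_3)$. Either both sides are zero, or $\{v_1,v_2\}=\{u,-v_3\}$ by Lemma~\ref{lem:two}. In both cases the solution is a rearrangement of
\begin{equation}\label{eq:deg}
(u,u,u,v,-v)\qquad(u,v\in U).
\end{equation}
Conversely, every such tuple has sum zero. The tuple determines $u$ as its most frequent entry. For each $u$, the pair $\{v,-v\}=\{u,-u\}$ gives $5$ rearrangements, and each of the other $(q-1)/2$ pairs gives $20$. So $(q+1)(10q-5)$ solutions have a repeated entry. The number of subsets is therefore
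\[
\frac{(q+1)(R-10q+5)}{5!}=(q+1)\,\frac{q^2-(6+\eps)q+6}{120}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Clearly $S(0,0)=q^2-1$. For $(a,b)\ne(0,0)$, let $\rho(a,b)\le5$ be the number of distinct roots in $U$ of
\[
f_{a,b}(X)=bX^5+\bar aX^3+aX^2+\bar b .
\]
Let $M_j$ be the number of pairs $(a,b)\ne(0,0)$ with $\rho(a,b)=j$.

\paragraph{Step 1: Niho's reduction.}
For each $z\in U$, fix $x\in F^*$ with $x^{q-1}=z$. Then $\bar x=xz$ and $x^d=xz^3$, so
\begin{equation}\label{eq:ell}
\ell_z(a,b):=\Tr_{F/\F_q}(ax+bx^d)=xz^{-2}f_{a,b}(z).
\end{equation}
Since $\lambda^d=\lambda$ for $\lambda\in\F_q$, the coset $x\F_q^*$ contributes $\sum_{\lambda\in\F_q^*}\omega^{\Tr_{\F_q/\F_3}(\lambda\ell_z(a,b))}$ to $S(a,b)$. This is $q-1$ if $f_{a,b}(z)=0$, and $-1$ otherwise. Adding over the $q+1$ cosets gives
\[
S(a,b)=(\rho(a,b)-1)q-1 .
\]
So for (a) we must show that $M_4=0$ and that $M_j=(q^2-1)n_j$ for $j=0,1,2,3,5$.

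\paragraph{Step 2: four or five roots.}
Let $z_1,\dots,z_5\in U$, not necessarily distinct.

\smallskip\noindent
\emph{Claim. The number of pairs $(a,b)$ with $b\ne0$ and $f_{a,b}=b\prod_i(X-z_i)$ is $q-1$ if $\sum_i z_i=0$, and $0$ otherwise.}

\smallskip
Indeed, since $\bar z_i=1/z_i$, the elementary symmetric functions $e_k$ of the $z_i$ satisfy $e_{5-k}=e_5\bar e_k$. Comparing coefficients, the required conditions are
\[
e_1=0,\qquad \bar b=-be_5,\qquad a=-be_3,\qquad e_4=0,\qquad \bar a=be_2 .
\]
The last two follow from the first three, because $e_4=e_5\bar e_1$ and $\bar a=-\bar b\bar e_3=be_5\bar e_3=be_2$. The second condition says $b^{q-1}=-e_5$, which has $q-1$ solutions since $-e_5\in U$. The third then determines $a$. This proves the claim.

Now suppose $\rho(a,b)\ge4$. Then $b\ne0$, and the product of the five roots of $f_{a,b}$ is $-\bar b/b\in U$. So all five roots lie in $U$, and their sum is zero. They are distinct, since a tuple \eqref{eq:deg} has at most three different entries. The claim and Proposition~\ref{prop:five} now give
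\[
M_4=0,\qquad M_5=(q-1)(q+1)n_5 .
\]

\paragraph{Step 3: at most three roots.}
The maps $\ell_z$ in \eqref{eq:ell} are linear forms on the four-dimensional $\F_q$-space $F^2$. Any three of them are linearly independent. To see this, take distinct $z,u,v\in U$. After swapping $u$ and $v$ if necessary, we have $z\ne-v$. By the claim, some $f_{a,b}$ has exactly the roots $u,u,u,v,-v$. At this $(a,b)$ the forms $\ell_u$ and $\ell_v$ vanish and $\ell_z$ does not. So none of the three forms lies in the span of the other two.

Hence, for $0\le k\le3$, any $k$ distinct points of $U$ are roots of $f_{a,b}$ for exactly $q^{4-k}-1$ nonzero pairs $(a,b)$. Double counting gives
\[
\sum_j\binom jk M_j=\binom{q+1}{k}\bigl(q^{4-k}-1\bigr).
\]
Put $\mu_j=M_j/(q^2-1)$, so that $\mu_4=0$ and $\mu_5=n_5$. The equations for $k=3,2,1,0$ read
\begin{align*}
\mu_3+10n_5&=q(q-1)/6,\\
\mu_2+3\mu_3+10n_5&=q(q+1)/2,\\
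\mu_1+2\mu_2+3\mu_3+5n_5&=q^2+q+1,\\
\mu_0+\mu_1+\mu_2+\mu_3+n_5&=q^2+1 .
\end{align*}
Solving from the top down gives $\mu_j=n_j$, with $n_j$ as in \eqref{eq:n}. This proves (a).

\paragraph{Step 4: the cross-correlation.}
We have $d\equiv1\pmod{q-1}$ and $d\equiv-5\pmod{q+1}$. If $m\not\equiv2\pmod4$, then $5\nmid q+1$, so $x\mapsto x^d$ permutes $F^*$. Hence $S(a,b)=-1$ for each of the $2(q^2-1)$ pairs with exactly one zero entry.

Write $\sigma(t)=\Tr(\gamma\alpha^t)$ with $\gamma\in F^*$ and $\alpha$ a primitive element of $F$. For every $\lambda\in F^*$, the substitution $x\mapsto\lambda x$ gives
\[
C_d(\tau)=S(\gamma\alpha^\tau,-\gamma)=S(\gamma\alpha^\tau\lambda,-\gamma\lambda^d).
\]
As $(\tau,\lambda)$ varies, the last pair runs exactly once through $F^*\times F^*$. So the frequencies of $C_d$ are obtained from those for nonzero pairs in (a) by removing $2(q^2-1)$ occurrences of $-1$ and dividing by $q^2-1$. This proves (b).\qed

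\end{document}
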